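# The exact weights for maximal regularity of time-fractional diffusion-wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Kim and Park proved weighted $L_q(L_p)$ estimates for $\partial_t^\alpha u=\Delta u+f$, $0<\alpha<2$, with Muckenhoupt weights $w_1(x)$ and $w_2(t)$. We determine all pairs of weights for which these estimates hold on a finite time interval: $w_1$ must be a local Muckenhoupt weight and $w_2$ a one-sided Sawyer weight. We prove solvability for this whole class with the rough coefficients of Dong–Kim and Dong–Liu. The main tool is a transference theorem: a causal linear operator that is bounded for Muckenhoupt weights is bounded for Sawyer weights, with no assumption on its kernel. We also show that, for $\alpha>1$, the estimates fail for coefficients that are merely measurable in time.

## 1. Introduction

### 1.1. Setting

Let $\alpha\in(0,2)$, $p,q\in(1,\infty)$ and $T\in(0,\infty)$. A *weight* is a measurable function that is positive and finite almost everywhere. No integrability is assumed. For weights $w_1$ on $\mathbb R^d$ and $w_2$ on $(0,T)$, the space $\mathbb L$ has norm
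$$\|f\|_{\mathbb L}=\Big(\int_0^T\Big(\int_{\mathbb R^d}|f|^pw_1\,dx\Big)^{q/p}w_2\,dt\Big)^{1/q}.$$

Write $w(E)=\int_Ew$. Given an exponent $s\in(1,\infty)$, put $s'=s/(s-1)$ and $\sigma=w^{-1/(s-1)}$. We use three classes of weights.

- The Muckenhoupt class $A_s$ is defined by $[w]_{A_s}=\sup_Q|Q|^{-s}w(Q)\sigma(Q)^{s-1}<\infty$, where $Q$ ranges over cubes.
- Rychkov's class $A_s^{\rm loc}$ [R] is defined by the same supremum over cubes of side at most $1$.
- For an open interval $J$, Sawyer's class $A_s^-(J)$ [Sa] is defined by
$$[w]_{A_s^-(J)}=\sup_{a<b<c\text{ in }J}\ (c-a)^{-s}\,w(b,c)\,\sigma(a,b)^{s-1}<\infty .$$

Put $\sigma_1=w_1^{-1/(p-1)}$ and $\sigma_2=w_2^{-1/(q-1)}$. If $w_2\in A_q^-(0,T)$, the definition gives
$$w_2\in L_1(\tau,T),\qquad \sigma_2\in L_1(0,\tau)\qquad(0<\tau<T).\tag{1.1}$$

Let $w_1\in A_p^{\rm loc}$ and $w_2\in A_q^-(0,T)$. By (1.1), $\mathbb L$ embeds in $L_1((0,\tau);L_p(w_1))$ for each $\tau<T$. On the latter spaces the operator
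$$I^\alpha g(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}g(s)\,ds$$
is bounded and injective. The solution space with zero initial data is
$$\mathbb H=\{u:\ u,Du,D^2u\in\mathbb L,\ \ u=I^\alpha g\text{ for some }g\in\mathbb L\},\qquad\partial_t^\alpha u:=g.$$
It is a Banach space under the sum of the $\mathbb L$-norms of $u,Du,D^2u,\partial_t^\alpha u$. For Muckenhoupt weights it is the space used in [HKP, DK2, DL]; see Lemma 3.2.

We also consider operators
$$P=\partial_t^\alpha-a^{ij}(t,x)D_{ij}-b^i(t,x)D_i-c(t,x),$$
with real measurable coefficients satisfying $a^{ij}\xi_i\xi_j\ge\delta|\xi|^2$ and $|a^{ij}|,|b^i|,|c|\le\delta^{-1}$.

**Assumption $(\gamma)$.** There is $R_0\in(0,1]$ such that the average of $|a^{ij}-\bar a^{ij}|$ over each cylinder $(t_0-r^{2/\alpha},t_0)\times B_r(x_0)$ with $r\le R_0$ is at most $\gamma$. If $\alpha\le1$, then $\bar a^{ij}(t)$ is the average of $a^{ij}(t,\cdot)$ over $B_r(x_0)$. If $\alpha>1$, then $\bar a^{ij}$ is the average over the cylinder.

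Thus no regularity in time is required when $\alpha\le 1$.

### 1.2. Previous results

Kim, Kim and Lim [KKL] developed the unweighted $L_q(L_p)$ theory. Han, Kim and Park [HKP, Theorem 2.8] proved that $\partial_t^\alpha-\Delta:\mathbb H\to\mathbb L$ is an isomorphism for $w_1\in A_p$ and $w_2\in A_q$, with a bound for $D^2u$ independent of $T$. This was extended as follows.

**Theorem 0** (Dong–Kim [DK2, Theorem 2.2] for $\alpha\le1$; Dong–Liu [DL, Theorem 2.6] for $\alpha>1$). *For $K\ge1$ there is $\gamma_0=\gamma_0(d,\delta,\alpha,p,q,K)>0$ with the following property. If Assumption $(\gamma_0)$ holds and $[w_1]_{A_p},[w_2]_{A_q}\le K$, then $P:\mathbb H\to\mathbb L$ is bijective and*
$$\|u\|_{\mathbb H}\le N(d,\delta,\alpha,p,q,K,R_0,T)\,\|Pu\|_{\mathbb L}.$$

Related weighted results treat other coefficient classes, operators and smoothness scales [P, DK3, DR, CR].

Sawyer weights have been treated under kernel estimates. Aimar, Forzani and Martín-Reyes [AFM] treated one-sided singular integrals, and Lerner [L] and Wu–Xie [WX] recently obtained the sharp bounds. Chill and Król [CK] treated operator-valued kernels, with applications to Cauchy problems, including those of fractional order. For the Laplacian and $w_1\in A_p$, the sufficiency of Sawyer's condition is within the scope of their method, and we do not claim that special case as new. The proofs of Theorem 0 supply no such kernel estimates.

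### 1.3. New results

Let $G$ be the Duhamel kernel of $\partial_t^\alpha-\Delta$, denoted by $q$ in [HKP], and put
$$\mathcal Gf(t,x)=\int_0^t\int_{\mathbb R^d}G(t-s,x-y)f(s,y)\,dy\,ds.$$
For $f\in L_2((0,T)\times\mathbb R^d)$, this is the solution given by the unweighted theory.

**Theorem 1 (the exact class of weights).** *For arbitrary weights $w_1$ and $w_2$, the following are equivalent.*

*(a) There is $N$ such that $\|\Delta\mathcal Gf\|_{\mathbb L}\le N\|f\|_{\mathbb L}$ for all bounded $f$ with compact support in $(0,T)\times\mathbb R^d$.*

*(b) $w_1\in A_p^{\rm loc}$ and $w_2\in A_q^-(0,T)$.*

*If these conditions hold, then for each $f\in\mathbb L$ the function $u=\mathcal Gf$ is the unique solution in $\mathbb H$ of $\partial_t^\alpha u=\Delta u+f$, and $\|u\|_{\mathbb H}\le N_1\|f\|_{\mathbb L}$. If $[w_1]_{A_p}\le K$ and $[w_2]_{A_q^-(0,T)}\le K$, then*
$$\|D^2u\|_{\mathbb L}\le N_0(\alpha,d,p,q,K)\,\|f\|_{\mathbb L}.\tag{1.2}$$
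*Conversely, (a) implies $[w_2]_{A_q^-(0,T)}^{1/q}\le C(\alpha,d)N$.*

In particular, for $w_1\in A_p$ and a weight $w_2$ on $(0,\infty)$, the bound for $D^2u$ holds uniformly in $T$ if and only if $w_2\in A_q^-(0,\infty)$.

**Theorem 2 (rough coefficients).** *For $K\ge1$ there is $\gamma_0=\gamma_0(d,\delta,\alpha,p,q,K)>0$ with the following property. If Assumption $(\gamma_0)$ holds and*
$$[w_1]_{A_p^{\rm loc}}\le K,\qquad[w_2]_{A_q^-(0,T)}\le K,$$
*then $P:\mathbb H\to\mathbb L$ is bijective and $\|u\|_{\mathbb H}\le N(d,\delta,\alpha,p,q,K,R_0,T)\|Pu\|_{\mathbb L}$.*

This strictly contains Theorem 0. By Theorem 1, neither class of weights can be enlarged, even for the Laplacian.

For the next theorem, let $X,Y$ be Banach spaces and $J$ an open interval. Write $L^\infty_c(J;X)$ for the bounded strongly measurable functions with compact support in $J$. A linear map $\mathcal T:L_c^\infty(J;X)\to L_{1,\rm loc}(J;Y)$ is *causal* if, for every $\tau$, the condition $f=0$ on $\{t<\tau\}$ implies $\mathcal Tf=0$ on $\{t<\tau\}$. Let $\mathcal N_s(\mathcal T,K)\in[0,\infty]$ be the least $N$ such that
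$$\|\mathcal Tf\|_{L_s(J,v;Y)}\le N\|f\|_{L_s(J,v;X)}$$
for all $f$ and all weights $v$ on $\mathbb R$ with $[v]_{A_s}\le K$.

**Theorem 3 (causal transference).** *For $q\in(1,\infty)$ and $K\ge1$ there are $K'$ and $C$, depending only on $q$ and $K$, such that*
$$\|\mathcal Tf\|_{L_q(J,w;Y)}\le C\,\mathcal N_q(\mathcal T,K')\,\|f\|_{L_q(J,w;X)}$$
*for every causal linear $\mathcal T$, every $f\in L_c^\infty(J;X)$ and every $w$ with $[w]_{A_q^-(J)}\le K$.*

Finally, the distinction between $\alpha\le1$ and $\alpha>1$ in Assumption $(\gamma)$ cannot be removed.

**Theorem 4.** *Let $1<\alpha<2$. There are $\delta>0$ and a measurable $a:\mathbb R\to[\delta,\delta^{-1}]$ such that no estimate*
$$\|D^2u\|_{\mathbb L}\le N\big(\|\partial_t^\alpha u-a(t)\Delta u\|_{\mathbb L}+\|u\|_{\mathbb L}+\|Du\|_{\mathbb L}\big),\qquad u\in\mathbb H,$$
*holds for any $p,q\in(1,\infty)$ and any weights satisfying (b), including $w_1=w_2=1$.*

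To our knowledge, the characterization in Theorem 1 and Theorems 2–4 are new.

**Examples.** The spatial weights $e^{\lambda|x|}$ and $(1+|x|)^\lambda$ are admissible for all real $\lambda$. So is every time weight $vm$, where $v\in A_q$ and $m$ is nonincreasing. This includes $t^\lambda$ for all $\lambda<q-1$.

Products $vm$ can be handled by integrating the estimate on $(0,\tau)$ with respect to $\tau$, but they do not exhaust $A_q^-(0,T)$. For example, let $0<t_0<T$ and $0<\lambda<q-1$. The weight equal to $1$ for $t\le t_0$ and to $(t-t_0)^\lambda$ for $t>t_0$ belongs to $A_q^-(0,T)$. It violates the $A_q$ condition on small intervals centered at $t_0$, so it is not of the form $vm$.

## 2. Causal transference

### 2.1. Preliminaries

Let $M$ be the uncentered Hardy–Littlewood maximal operator on $\mathbb R$, and put
$$M^-f(t)=\sup_{\rho>0}\frac1\rho\int_{t-\rho}^t|f|,\qquad M^+f(t)=\sup_{\rho>0}\frac1\rho\int_t^{t+\rho}|f|,\qquad M_r^\pm f=(M^\pm|f|^r)^{1/r}.$$
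The operators $M^\pm$ are of weak type $(1,1)$ with constant $1$. We use four further known facts.

**(F1)** Rubio de Francia extrapolation, in the form of [DK1, Theorem 2.5]: for $s,q\in(1,\infty)$ and $K\ge1$ there are $K',C$, depending only on $s,q,K$, such that $\mathcal N_s(S,K)\le C\mathcal N_q(S,K')$ for every $S$.

**(F2)** Coifman–Rochberg [St, Chapter V]: if $0<|E|<\infty$ and $0<\vartheta<1$, then $[(M1_E)^\vartheta]_{A_s}\le C(\vartheta)$.

**(F3)** John–Nirenberg [St, Chapters IV–V]: if $\|h\|_{BMO}\le B$, then $[e^{\pm\kappa sh}]_{A_s}\le C(s)$ for some $\kappa=\kappa(s,B)>0$.

**(F4)** Sawyer's maximal theorem and the openness of his classes ([Sa]; see [MT] for quantitative versions): if $[w]_{A_q^-(\mathbb R)}\le K$, there are $r>1$ and $C$, depending only on $q,K$, such that
$$\|M_r^-f\|_{L_q(w)}\le C\|f\|_{L_q(w)},\qquad\|M_r^+g\|_{L_{q'}(\sigma)}\le C\|g\|_{L_{q'}(\sigma)}.$$

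**Lemma 2.1.** *Fact (F4) holds on every open interval $J$, for $[w]_{A_q^-(J)}\le K$ and functions extended by zero outside $J$.*

*Proof.* We may assume $K\ge1$. Both $w$ and $\sigma$ are locally integrable in $J$. Hence, for almost all $a<b$ in $J$, the numbers
$$A=\sup_{a<c\le b}\frac{w(a,c)}{c-a},\qquad B=\sup_{a\le c<b}\frac{\sigma(c,b)}{b-c}$$
are finite. Let $\tilde w$ equal $\lambda$ on $(-\infty,a]$, $w$ on $(a,b)$, and $1/\lambda$ on $[b,\infty)$. Consider its $A_q^-$ quotient at $x<y<z$, and put $L=z-x$.

If $y\le a$, the quotient is at most $(\lambda+A+\lambda^{-1})/\lambda$. If $y\ge b$, it is at most $(\lambda^{1/(q-1)}+B+\lambda^{-1/(q-1)})^{q-1}/\lambda$. If $a<y<b$, then
$$\tilde w(y,z)\le w(y,z\wedge b)+1_{z>b}L/\lambda,\qquad\tilde\sigma(x,y)\le\sigma(x\vee a,y)+1_{x<a}L\lambda^{-1/(q-1)}.$$
Here $w(y,z\wedge b)\le AL$ if $x<a$, and $\sigma(x\vee a,y)\le BL$ if $z>b$.

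It follows that $[\tilde w]_{A_q^-(\mathbb R)}\le C(q)K$ for large $\lambda$. Apply (F4) to $f1_{(a,b)}$ and $g1_{(a,b)}$, and let $(a,b)$ increase to $J$. ∎

### 2.2. An off-diagonal estimate

In this subsection and the next, $S$ is a scalar causal linear operator on $\mathbb R$. We write $\|\cdot\|_{s\to s}$ for the operator norm on unweighted $L_s$.

**Lemma 2.2.** *Let $s\in(1,\infty)$ and $\theta\in(0,1)$. There are $K,C$, depending only on $s,\theta$, with the following property. If $E,F$ are bounded measurable sets, $0<\eta\le1$, and $M^+1_E\le\eta$ on $F$, then*
$$\|1_ES1_F\|_{s\to s}\le C\eta^{\theta/s}\,\mathcal N_s(S,K).$$

With $M$ in place of $M^+$, this would follow at once from (F2). The difficulty is that a point of $F$ may have a large part of $E$ immediately to its left. We remove these parts by random selection, a decoupling device in the spirit of [BT]. Causality ensures that this does not change the operator.

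*Proof.* Take $K$ large enough for the weights in (F2) and (F3) used below. Put $\mathcal N=\mathcal N_s(S,K)$ and $\vartheta=\sqrt\theta$. We may assume $\mathcal N<\infty$ and $\eta<1$. For bounded sets $E',F'$, the weight $(M1_{E'})^\vartheta$ gives
$$M1_{E'}\le6\eta\text{ on }F'\quad\Longrightarrow\quad\|1_{E'}S1_{F'}\|_{s\to s}\le C\eta^{\vartheta/s}\mathcal N.\tag{2.1}$$

**Step 1: covering $E$.** The set $\Omega=\{M^+1_E>\eta\}$ is open and bounded. It is disjoint from $F$ and contains almost every point of $E$. Cut each component $(a,b)$ at the points $a+2^{-n}(b-a)$, $n\ge1$. This produces disjoint intervals
$$Q=(a+\ell,a+2\ell),\qquad\text{with }a\notin\Omega\text{ and }(a,a+2\ell)\subset\Omega.$$
The concentric triple of $Q$ is $3Q=(a,a+3\ell)$. Since $M^+1_E(a)\le\eta$ and $F\cap\Omega=\emptyset$,
$$|E\cap Q|\le2\eta|Q|,\qquad F\cap3Q\subset[a+2\ell,a+3\ell).\tag{2.2}$$
By monotone convergence, we may replace $E$ by its intersection with the union of a finite family $\mathcal Q$ of these intervals. The set $\Omega$ is kept fixed.

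**Step 2: a height function.** For $Q\in\mathcal Q$, let $\varphi_Q$ be the continuous function that equals $1$ on $[a+2\ell,a+3\ell]$, vanishes outside $(a+\ell,a+4\ell)$, and is affine on the two remaining intervals. Set
$$h_\rho=\sum_{Q\in\mathcal Q,\ |Q|>\rho}\varphi_Q,\qquad h=h_0.$$
If $\rho<|Q|\le2\rho$ and $t\in\operatorname{supp}\varphi_Q$, then $Q\subset[t-6\rho,t+2\rho]$. By disjointness,
$$\#\{Q:\rho<|Q|\le2\rho,\ t\in\operatorname{supp}\varphi_Q\}\le8.\tag{2.3}$$
Summing over dyadic ranges of lengths shows that $h_\rho$ is Lipschitz with constant $16/\rho$.

The following is the standard argument of Garnett and Jones [GJ]. On an interval $I$ of length $\rho$, the oscillation of $h_\rho$ is at most $16$. The intervals $Q$ contributing to $h-h_\rho$ on $I$ lie in an interval of length $5\rho$, and $\int\varphi_Q=2|Q|$. Thus $\int_I(h-h_\rho)\le10\rho$, and
$$\|h\|_{BMO}\le36.\tag{2.4}$$

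Next, we claim that
$$h=h_{|Q|/4}\quad\text{on }Q.\tag{2.5}$$
Suppose $t\in Q$ and $\varphi_{Q'}(t)\ne0$, where $Q'=(a'+\ell',a'+2\ell')$. Then $a'<t<a'+4\ell'$. Since $a'\notin\Omega$ and $(a,t]\subset\Omega$, we have $a'\le a$. Hence $4\ell'>t-a>\ell$, which proves (2.5).

Let $H(Q)$ be the value of $h$ at the center of $Q$. By (2.5) and the Lipschitz bound,
$$|h_{|Q|/4}-H(Q)|\le96\quad\text{on }3Q.\tag{2.6}$$
For $m\in\mathbb Z$, define
$$\mathcal Q_m=\{Q\in\mathcal Q:m\le H(Q)<m+1\},$$
$$E_m=E\cap\bigcup_{Q\in\mathcal Q_m}Q,\qquad F_m=F\cap\{m\le h<m+1\}.$$

We claim that
$$n_m(t):=\#\{Q\in\mathcal Q_m:t\in3Q\}\le209\qquad(t\in F).\tag{2.7}$$
List these intervals as $Q_1,\dots,Q_n$, in order of nonincreasing length. By (2.2), $\varphi_{Q_j}(t)=1$ for each $j$. By (2.3), at most $16$ of them have length greater than $|Q_1|/4$. Therefore (2.6) gives
$$n-16\le h_{|Q_n|/4}(t)-h_{|Q_1|/4}(t)\le2\cdot96+1,$$
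which is (2.7).

**Step 3: random selection.** Fix $m$. Form a random family $\mathcal A\subset\mathcal Q_m$ by selecting each interval independently with probability $1/2$. Put
$$E_{\mathcal A}=E\cap\bigcup_{Q\in\mathcal A}Q,\qquad F_{\mathcal A}=F\setminus\bigcup_{Q\in\mathcal A}3Q.$$
Let $I$ be an interval containing a point of $F_{\mathcal A}$. If $I$ meets some $Q\in\mathcal A$, then $|Q|\le|I|$, so $Q\subset3I$. By (2.2), $|E_{\mathcal A}\cap I|\le6\eta|I|$. Thus (2.1) applies to $E_{\mathcal A}$ and $F_{\mathcal A}$.

For bounded $f$ vanishing outside $F$, we have the identity
$$1_{E_m}Sf=2\,\mathbb E\big[1_{E_{\mathcal A}}S(1_{F_{\mathcal A}}2^{n_m}f)\big].\tag{2.8}$$
Indeed, for $Q\in\mathcal Q_m$ and $t\in F$,
$$\mathbb P(Q\in\mathcal A,\ t\in F_{\mathcal A})=2^{-1-n_m(t)}\,1_{t\notin3Q}.$$
By linearity, the right side of (2.8) equals $S(1_{\mathbb R\setminus3Q}f)$ on $E\cap Q$. By (2.2), the function $1_{3Q}f$ is supported to the right of $Q$. Causality gives $S(1_{3Q}f)=0$ on $Q$, and (2.8) follows.

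From (2.1), (2.7) and (2.8) we obtain
$$\|1_{E_m}S1_F\|_{s\to s}\le C\eta^{\vartheta/s}\mathcal N.\tag{2.9}$$

**Step 4: summation.** By (2.5) and (2.6), $|h-m|\le97$ on $E_m$. By (2.4) and (F3), we may use the weights $e^{\pm\kappa sh}$. They give
$$\|1_{E_m}S1_{F_n}\|_{s\to s}\le Ce^{-\kappa|m-n|}\mathcal N.$$
Taking a weighted geometric mean with (2.9) yields
$$\|1_{E_m}S1_{F_n}\|_{s\to s}\le C\eta^{\theta/s}e^{-(1-\vartheta)\kappa|m-n|}\mathcal N.$$
The sets $E_m$ are disjoint, and so are the sets $F_n$. For fixed $j$, the norm of $\sum_m1_{E_m}S1_{F_{m+j}}$ is therefore at most the supremum of the norms of its terms. Summing over $j\in\mathbb Z$ proves the lemma. ∎

### 2.3. A bilinear bound

**Proposition 2.3.** *For $q,r\in(1,\infty)$ there are $K',C$, depending only on $q,r$, such that*
$$\Big|\int Sf\cdot g\Big|\le C\,\mathcal N_q(S,K')\int M_r^-f\;M_r^+g\qquad(f,g\in L^\infty_c(\mathbb R)).$$

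For one-sided Calderón–Zygmund operators, a sharper bilinear bound is proved in [L] by a different method.

*Proof.* Choose $s\in(1,2)$ and $\theta\in(0,1)$ with $\beta:=r\theta/s>1$. Let $K$ be the constant of Lemma 2.2. By (F1), choose $K'$ so that $\mathcal N_s(S,K)$ and $\mathcal N_{s'}(S,K^{1/(s-1)})$ are at most $C\mathcal N$, where $\mathcal N=\mathcal N_q(S,K')$. We may assume $\mathcal N<\infty$. Then $S$ is bounded on $L_s$, $L_{s'}$ and $L_2$.

Let $S^t$ be the transpose of $S$, and let $Rf(t)=f(-t)$. The operator $RS^tR$ is causal, and by duality
$$\mathcal N_s(RS^tR,K)=\mathcal N_{s'}(S,K^{1/(s-1)}).$$
Suppose that $E,F$ are bounded, $M^+1_E\le\eta_1$ on $F$, and $M^-1_F\le\eta_2$ on $E$. Lemma 2.2, applied to $S$ and to $RS^tR$, gives
$$\|1_ES1_F\|_{s\to s}\le C\eta_1^{\theta/s}\mathcal N,\qquad\|1_ES1_F\|_{s'\to s'}\le C\eta_2^{\theta/s}\mathcal N.$$
By the Riesz–Thorin theorem,
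$$\|1_ES1_F\|_{2\to2}\le C(\eta_1\eta_2)^{\theta/(2s)}\mathcal N.\tag{2.10}$$

Let $f,g$ be nonzero, and put $U=M_r^-f$ and $V=M_r^+g$. For $\lambda>0$,
$$M^+1_{\{V>\lambda\}}\le2(V/\lambda)^r,\qquad M^-1_{\{U>\lambda\}}\le2(U/\lambda)^r.\tag{2.11}$$
To prove the first inequality at a point $t$, we may assume $\lambda^r\ge2V(t)^r$. If $x\in(t,t+\rho)$ and $y\ge\rho$, the average of $|g|^r$ over $(x,x+y)$ is at most $2V(t)^r$. Thus $V(x)>\lambda$ implies $M^+(|g|^r1_{(t,t+2\rho)})(x)>\lambda^r$. By the weak type inequality, these $x$ have measure at most $2\rho V(t)^r/\lambda^r$. The second inequality is symmetric.

Let $a$ be the left endpoint of the essential support of $f$, and $b$ the right endpoint of that of $g$. If $a\ge b$, causality gives $\int Sf\cdot g=0$. Otherwise $\{UV>0\}=(a,b)$, and causality gives
$$\int Sf\cdot g=\int_a^bS(f1_{(a,b)})\,g.$$
Partition $(a,b)$ into the sets
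$$Z_{k,l}=\{2^k<U\le2^{k+1},\ 2^l<V\le2^{l+1}\},\qquad k,l\in\mathbb Z.$$
The numbers $\mu_{k,l}=2^{k+l}|Z_{k,l}|$ satisfy $\sum\mu_{k,l}\le\int UV$.

Take $F=Z_{k,l}$ and $E=Z_{k-i,l+j}$. By (2.11), we can use (2.10) with $\eta_1\le C2^{-rj_+}$ and $\eta_2\le C2^{-ri_+}$, where $i_+=\max(i,0)$. Since $|f|\le U$ and $|g|\le V$ almost everywhere,
$$\|f1_F\|_2\|g1_E\|_2\le4\cdot2^{(i+j)/2}(\mu_{k,l}\,\mu_{k-i,l+j})^{1/2}.$$
Consequently,
$$\Big|\int_ES(f1_F)\,g\Big|\le C\mathcal N\,2^{(i-\beta i_+)/2}\,2^{(j-\beta j_+)/2}(\mu_{k,l}\,\mu_{k-i,l+j})^{1/2}.$$
Sum over $k,l$ by Cauchy–Schwarz, and then over $i,j\in\mathbb Z$. The last sums converge because $\beta>1$. The decomposition is justified by the $L_2$ boundedness of $S$. ∎

### 2.4. Proof of Theorem 3

Take $r$ from Lemma 2.1 and $K'$ from Proposition 2.3. Let $f\in L_c^\infty(J;X)$, and let $g$ be a simple $Y^*$-valued function with compact support in $J$. Write $f=|f|e$ and $g=|g|e^*$, where $|\cdot|$ is the pointwise norm. We take $e$ and $e^*$ to vanish where $f$ and $g$ do, respectively.

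Define $S\phi=\langle\mathcal T(\phi e),e^*\rangle$, extended by zero outside $J$. This is a scalar causal linear operator with $\mathcal N_q(S,K')\le\mathcal N_q(\mathcal T,K')$. The product $M_r^-|f|\,M_r^+|g|$ vanishes outside $J$. Proposition 2.3, Hölder's inequality and Lemma 2.1 give
$$\Big|\int_J\langle\mathcal Tf,g\rangle\Big|\le C\mathcal N_q(\mathcal T,K')\,\|f\|_{L_q(J,w;X)}\|g\|_{L_{q'}(J,\sigma;Y^*)}.$$
Such functions $g$ are norming for $L_q(J,w;Y)$, so the theorem follows. ∎

## 3. Local weights and the solution space

**Lemma 3.1.** *Suppose $|Q|^{-p}w(Q)\sigma(Q)^{p-1}\le K$ for all cubes of side at most $\rho$. Then $w=e^{p\psi}\bar w$, where $\psi$ is smooth and*
$$[\bar w]_{A_p}+\|D\psi\|_\infty+\|D^2\psi\|_\infty\le C(d,p,K,\rho).$$
*In particular, $w\in A_p^{\rm loc}$.*

*Proof.* For cubes $Q'\subset Q$ of side at most $\rho$, Hölder's inequality gives
$$|Q'|^p\le w(Q')\sigma(Q)^{p-1}\le K|Q|^p\,w(Q')/w(Q).$$
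Tile $\mathbb R^d$ by a grid of cubes $Q_k$ of side $\rho/3$. By this inequality, touching cubes have comparable $w$-measure.

Let $\zeta_k$ be a smooth partition of unity consisting of translates of one function, with $\operatorname{supp}\zeta_k\subset2Q_k$. Set $p\psi=\sum_k\zeta_k\log w(Q_k)$. On $Q_j$,
$$p\psi-\log w(Q_j)=\sum_k\zeta_k\log\frac{w(Q_k)}{w(Q_j)}.$$
This function and its first two derivatives are bounded uniformly in $j$.

Since $\psi$ is Lipschitz, $\bar w=e^{-p\psi}w$ satisfies the $A_p$ condition on cubes of side at most $\rho$. Also $C^{-1}\le\bar w(Q_j)\le C$, so its dual weight satisfies $\bar\sigma(Q_j)\le C$. A cube $Q$ of side greater than $\rho$ meets at most $C|Q|$ grid cubes. Hence $\bar w(Q)+\bar\sigma(Q)\le C|Q|$, and $\bar w\in A_p$. The last assertion follows because $\psi$ is Lipschitz. ∎

Apply the lemma to $w_1\in A_p^{\rm loc}$. Multiplication by $e^\psi$ maps $\mathbb L$ and $\mathbb H$ isomorphically onto the corresponding spaces with spatial weight $\bar w\in A_p$.

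From now on, let $X=L_p(w_1)$ and $W=\{h:h,Dh,D^2h\in X\}$. Let $\mathcal D$ consist of the restrictions to $t<T$ of functions in $C_c^\infty((0,\infty)\times\mathbb R^d)$.

**Lemma 3.2.** *If $w_1\in A_p^{\rm loc}$ and $w_2\in A_q^-(0,T)$, then $\mathcal D$ is dense in $\mathbb H$.*

*Proof.* By (1.1), $\mathcal D\subset\mathbb H$. Multiplication by $e^\psi$ preserves $\mathcal D$, so we may assume $w_1\in A_p$.

Let $u=I^\alpha g\in\mathbb H$, and extend $u$ and $g$ by zero to $t<0$. Let $\phi\in C_c^\infty((1,2))$ be nonnegative with integral $1$, and put $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$. Convolving in time, we have $\phi_\varepsilon*u=I^\alpha(\phi_\varepsilon*g)$ on $(0,T)$.

The norms $\|\phi_\varepsilon*u\|_W$ and $\|\phi_\varepsilon*g\|_X$ are dominated by $CM^-\|u\|_W$ and $CM^-\|g\|_X$. The Lebesgue differentiation theorem, Lemma 2.1 and dominated convergence show that $\phi_\varepsilon*u\to u$ in $\mathbb H$.

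On $(0,T)$, the function $\phi_\varepsilon*u$ agrees with
$$U=\phi_\varepsilon*(u1_{(0,T-\varepsilon)})\in C_c^\infty((0,\infty);W).$$
Spatial cutoff followed by mollification converges strongly to the identity on $W$, because $w_1\in A_p$. Thus $U$ is a limit in $C^2([0,T];W)$ of elements of $\mathcal D$ vanishing for $t<\varepsilon$. Since $w_2\in L_1(\varepsilon,T)$, they also converge in $\mathbb H$. ∎

For Muckenhoupt weights, the spaces in [HKP, DK2, DL] are closures of classes of smooth functions with zero initial data. These classes contain $\mathcal D$ and lie in $\mathbb H$. By Lemma 3.2, their closures equal $\mathbb H$.

## 4. Proof of Theorem 2

Take $\psi$ from Lemma 3.1. The operator $e^\psi Pe^{-\psi}$ has the same leading coefficients as $P$, and its lower-order coefficients are bounded in terms of $d,p,K,\delta$. After changing $K$ and $\delta$ accordingly, we may assume $[w_1]_{A_p}\le K$.

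Write $\mathbb L(v)$ and $\mathbb H(v)$ for the spaces with time weight $v$. Let $K'$ be given by Theorem 3. Take $\gamma_0$ from Theorem 0 for the weight bound $\max(K,K'+1)$.

Let $\mathcal R:\mathbb L(1)\to\mathbb H(1)$ be the inverse of $P$. Since $\gamma_0$ does not depend on $T$, uniqueness holds on every interval $(0,\tau)$. Hence $\mathcal R$ is causal.

Let $f\in L_c^\infty((0,T);X)$ and $[v]_{A_q}\le K'$. Since $[1+v]_{A_q}\le1+K'$, Theorem 0 gives a solution of $Pu=f$ in
$$\mathbb H(1+v)\subset\mathbb H(1)\cap\mathbb H(v).$$
By uniqueness, this solution is $\mathcal Rf$. Theorem 0 then gives $\|\mathcal Rf\|_{\mathbb H(v)}\le N\|f\|_{\mathbb L(v)}$, uniformly in $v$.

Apply Theorem 3 to $\mathcal Tf=(\mathcal Rf,\partial_t^\alpha\mathcal Rf)$, with $Y=W\times X$. We obtain
$$\|\mathcal Rf\|_{\mathbb H(w_2)}\le N\|f\|_{\mathbb L(w_2)}.$$
The space $L_c^\infty((0,T);X)$ is dense in $\mathbb L(w_2)$. Thus the restriction of $\mathcal R$ to it extends to a bounded operator $\overline{\mathcal R}:\mathbb L(w_2)\to\mathbb H(w_2)$, and $P\overline{\mathcal R}$ is the identity.

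Now let $u\in\mathcal D$. The function $f=Pu$ is bounded with values in $X$ and vanishes near $t=0$. By (1.1), the functions $f1_{(0,T-1/n)}$ converge to $f$ in both $\mathbb L(1)$ and $\mathbb L(w_2)$. Therefore $\overline{\mathcal R}Pu=\mathcal RPu=u$. By Lemma 3.2, $\overline{\mathcal R}P$ is the identity on $\mathbb H(w_2)$. This proves bijectivity and the estimate. ∎

## 5. Proof of Theorem 1

We use the following standard properties of $G$; see [KKL] and [HKP, Lemmas 3.1 and 3.2].

- $G(t,x)=t^{\alpha-1-\alpha d/2}G(1,t^{-\alpha/2}x)$.
- $G(1,\cdot)$ is real, radial, integrable, not identically zero, and smooth away from the origin.
- $|G(1,x)|\le C\exp(-c|x|^{2/(2-\alpha)})$ for $|x|\ge1$, with $c>0$.
- $u=\mathcal G(\partial_t^\alpha u-\Delta u)$ for $u\in\mathcal D$.

### 5.1. Sufficiency

Assume (b). Theorem 2 gives unique solvability and the estimate in $\mathbb H$. We identify the solution with $\mathcal Gf$.

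By Lemma 3.1, $\sigma_1(B_R(0))$ grows at most exponentially in $R$. Hence $X$ embeds in $L_1(e^{-\lambda|x|}dx)$ for large $\lambda$. By (1.1), $\mathbb L$ embeds in
$$L_1((0,\tau)\times\mathbb R^d,\ e^{-\lambda|x|}\,dt\,dx),\qquad\tau<T.$$
Since $2/(2-\alpha)>1$, we have $\int_0^T\int|G|e^{\lambda|x|}\,dx\,dt<\infty$. Thus $\mathcal G$ is bounded on these $L_1$ spaces. By Lemma 3.2, the identity $u=\mathcal G(\partial_t^\alpha u-\Delta u)$ extends to all of $\mathbb H$. This identifies the solution and proves (a).

For (1.2), apply Theorem 2 on $(0,1)$ to $u(Tt,T^{\alpha/2}x)$, with the weights $w_2(Tt)$ and $w_1(T^{\alpha/2}x)$. These dilations preserve the $A_q^-$ and $A_p$ characteristics. They multiply the two sides of (1.2) by the same factor, so $N_0$ is independent of $T$.

### 5.2. Necessity

Assume (a). We adapt the classical method of testing a singular integral on separated cubes [St, Chapter V]. Constants $C$ in this subsection depend only on $\alpha$ and $d$.

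Put $k=\Delta G$ for $t>0$ and $x\ne0$. Then $k$ is even in $x$, and
$$k(t,x)=t^{-1-\alpha d/2}k(1,t^{-\alpha/2}x).$$
A radial harmonic function on $\mathbb R^d\setminus\{0\}$ is integrable only if it is zero. Hence $k(1,z)\ne0$ for some $z\ne0$. Choose $0<\varepsilon<\min(1/2,|z|_\infty)$ so that $k$ has constant sign and is bounded away from zero on the two boxes
$$|t-1|\le\varepsilon,\qquad|x\pm z|_\infty\le\varepsilon.$$

**Step 1: testing.** Call $(I,I')$ an *$\ell$-pair* if $I$ is an interval of length $\varepsilon\ell$, $I'=I+\ell$, and both closures lie in $(0,T)$. Let $B$ be any cube of side $\varepsilon\ell^{\alpha/2}$, and put $B'=B+\ell^{\alpha/2}z$. For bounded $f\ge0$ supported in $I\times B$,
$$|\Delta\mathcal Gf|\ge\frac1{C|I||B|}\iint f\qquad\text{on }I'\times B'.$$
The same holds with $B$ and $B'$ interchanged.

For $A,A'\subset(0,T)$, put
$$\Lambda(A,A')=\sigma_2(A)^{1/q'}w_2(A')^{1/q}.$$
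Test (a) with $f=1_I(t)1_B(x)\min(\sigma_2(t),n)\min(\sigma_1(x),n)$. We have $\min(\sigma_2,n)^qw_2\le\min(\sigma_2,n)$, and the analogous inequality holds in $x$. Letting $n\to\infty$ gives
$$\frac{\Lambda(I,I')}{|I|}\cdot\frac{\sigma_1(B)^{1/p'}w_1(B')^{1/p}}{|B|}\le CN.$$
Multiply this by the inequality with $B$ and $B'$ interchanged. With $m(B)=w_1(B)^{1/p}\sigma_1(B)^{1/p'}/|B|$, we obtain
$$\Big(\frac{\Lambda(I,I')}{|I|}\Big)^2m(B)\,m(B')\le(CN)^2.\tag{5.1}$$
Hölder's inequality gives $m\ge1$. Therefore
$$\Lambda(I,I')\le CN|I|\qquad\text{for every $\ell$-pair}.\tag{5.2}$$

**Step 2: the spatial weight.** Both factors in $\Lambda(I,I')$ are positive. Thus (5.2) shows that $w_2$ and $\sigma_2$ are locally integrable in $(0,T)$. Let $t_0$ be a common Lebesgue point with $0<w_2(t_0)<\infty$, and take $I=(t_0,t_0+\varepsilon\ell)$. As $\ell\to0$,
$$\frac{\Lambda(I,I')}{|I|}\longrightarrow\sigma_2(t_0)^{1/q'}w_2(t_0)^{1/q}=1.$$
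By (5.1), $m(B)$ is uniformly bounded over all sufficiently small cubes. Lemma 3.1 gives $w_1\in A_p^{\rm loc}$.

**Step 3: the time weight.** The quantity $\Lambda(A,A')$ is the norm of $1_{A\times A'}$ in the mixed space $L_q(w_2;L_{q'}(\sigma_2))$. It is therefore countably subadditive under coverings by rectangles.

Suppose that $A,A'$ are intervals with closures in $(0,T)$. Assume that $A$ lies to the left of $A'$ at distance at least $r/2$, and that both lie in an interval of length $2r$. We claim that
$$\Lambda(A,A')\le CNr.\tag{5.3}$$
Cut each interval into at most $1+8/\varepsilon$ pieces of length at most $\varepsilon r/4$. The convex hull of a piece of $A$ and a piece of $A'$ has length $L\in[r/2,2r]$. Put $\ell=L/(1+\varepsilon)$. The initial and final segments of this hull of length $\varepsilon\ell$ form an $\ell$-pair. They contain the two pieces, because $\varepsilon\ell\ge\varepsilon r/4$. Now (5.2) and subadditivity give (5.3).

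Finally, let $0<a<b<c<T$ and $r_j=2^{-j}(c-a)$, $j\ge0$. The rectangle $(a,b)\times(b,c)$ is covered by its intersections with
$$[b-r_j,b-r_j/2]\times[b,b+r_j]\qquad\text{and}\qquad[b-r_j,b]\times[b+r_j/2,b+r_j].$$
Estimate (5.3) applies to each intersection. Hence
$$\Lambda((a,b),(b,c))\le CN\sum_jr_j\le CN(c-a).$$
This is the bound $[w_2]_{A_q^-(0,T)}^{1/q}\le CN$. ∎

## 6. Proof of Theorem 4

We first construct a periodic solution of a fractional equation with a positive periodic coefficient. The mechanism is analogous to parametric resonance for Hill's equation. Write $(i\tau)^\alpha=|\tau|^\alpha e^{i\pi\alpha\operatorname{sgn}(\tau)/2}$.

**Step 1: a periodic solution.** Let $\phi\in C_c^\infty((-1,1))$ be even and nonnegative with integral $1$, and put $\hat\phi(\tau)=\int\phi(t)e^{-i\tau t}dt$. For $0<\varepsilon<1/4$, define
$$g(t)=\sum_{n\in\mathbb Z}\frac{(-1)^n}{\varepsilon}\phi\Big(\frac{t-n}\varepsilon\Big)=\sum_{k\text{ odd}}\hat\phi(\pi k\varepsilon)e^{i\pi kt},$$
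$$y(t)=\sum_{k\text{ odd}}c_ke^{i\pi kt},\qquad c_k=\frac{\hat\phi(\pi k\varepsilon)}{(i\pi k)^\alpha+\varepsilon}.$$
The coefficients $c_k$ decay rapidly. The function $y$ is smooth and real, and $y(t+1)=-y(t)$.

We have $|c_k|\le2|\pi k|^{-\alpha}$, and this is summable because $\alpha>1$. By dominated convergence, as $\varepsilon\to0$,
$$\sup_{|t|\le\varepsilon}\Big|y(t)-\cos\frac{\pi\alpha}2\sum_{k\text{ odd}}|\pi k|^{-\alpha}\Big|\longrightarrow0.$$
Since $\cos(\pi\alpha/2)<0$, we can fix $\varepsilon$ so that $y<0$ on $[-\varepsilon,\varepsilon]$. Then $y$ does not vanish on $\operatorname{supp}g$, and $gy\le0$.

Put $b=\varepsilon-g/y$, where $g/y$ is taken to be zero outside $\operatorname{supp}g$. This function is smooth and periodic, $b\ge\varepsilon$, and
$$\sum_{k\text{ odd}}(i\pi k)^\alpha c_ke^{i\pi kt}=g(t)-\varepsilon y(t)=-b(t)y(t).\tag{6.1}$$

**Step 2: localization.** Fix nonzero real functions $\chi\in C_c^\infty((0,T))$ and $\zeta\in C_c^\infty(\mathbb R^d)$. On $C_c^\infty((0,\infty))$, the derivative $\partial_t^\alpha$ is the Fourier multiplier $(i\tau)^\alpha$. Moreover,
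$$|(i(\mu+\tau))^\alpha-(i\mu)^\alpha|\le\alpha|\tau|(|\mu|+|\tau|)^{\alpha-1}.$$
Integrating against $|\hat\chi(\tau)|$ gives
$$\|\partial_t^\alpha(\chi e^{i\mu t})-(i\mu)^\alpha\chi e^{i\mu t}\|_\infty\le C_\chi|\mu|^{\alpha-1}\qquad(|\mu|\ge1).$$
Apply this with $\mu=\pi k\lambda$ and use (6.1). Uniformly in $t$, as $\lambda\to\infty$,
$$\partial_t^\alpha\big(\chi(t)y(\lambda t)\big)=-\lambda^\alpha b(\lambda t)\chi(t)y(\lambda t)+O(\lambda^{\alpha-1}).$$

Now set
$$u_\lambda(t,x)=\lambda^{-\alpha}\chi(t)y(\lambda t)\,\zeta(x)\cos(\lambda^{\alpha/2}x_1).$$
Both $\Delta u_\lambda$ and $D_{11}u_\lambda$ equal $-\lambda^\alpha u_\lambda+O(\lambda^{-\alpha/2})$. Hence
$$\|\partial_t^\alpha u_\lambda-b(\lambda t)\Delta u_\lambda\|_\infty+\|u_\lambda\|_\infty+\|Du_\lambda\|_\infty=O(\lambda^{-\alpha/2}).\tag{6.2}$$
On the other hand, periodic averaging shows that $\|D_{11}u_\lambda\|_{L_1}$ tends to a positive limit.

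**Step 3: a single coefficient.** Choose disjoint open intervals $J_n\subset(T/3,2T/3)$ and nonzero $\chi_n\in C_c^\infty(J_n)$, keeping $\zeta$ fixed. Choose $\lambda_n$ so large that, for the corresponding function $u_n$, the left side of (6.2) is at most $n^{-1}\|D^2u_n\|_{L_1}$.

Define $a(t)=b(\lambda_nt)$ on $J_n$, and $a(t)=\varepsilon$ elsewhere. Then $\varepsilon\le a\le\max b$. Since $\Delta u_n$ vanishes for $t\notin J_n$, we have $a(t)\Delta u_n=b(\lambda_nt)\Delta u_n$ everywhere.

Let the weights satisfy (b). For $u_n$, all three functions in (6.2) are supported in $[T/3,T]\times\operatorname{supp}\zeta$. By (1.1), their $\mathbb L$-norms are at most a fixed multiple of their supremum norms. Also, $D^2u_n$ is supported in $[T/3,2T/3]\times\operatorname{supp}\zeta$, so Hölder's inequality and (1.1) give $\|D^2u_n\|_{L_1}\le C\|D^2u_n\|_{\mathbb L}$. Therefore
$$\|\partial_t^\alpha u_n-a(t)\Delta u_n\|_{\mathbb L}+\|u_n\|_{\mathbb L}+\|Du_n\|_{\mathbb L}\le\frac Cn\|D^2u_n\|_{\mathbb L},$$
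with $C$ independent of $n$. Since $D^2u_n\ne0$, the theorem follows. ∎

## References

Theorem numbers for [HKP], [DK2] and [DL] refer to the arXiv versions.

[AFM] H. Aimar, L. Forzani, F. J. Martín-Reyes, *On weighted inequalities for singular integrals*, Proc. Amer. Math. Soc. 125 (1997), 2057–2064.

[BT] J. Bourgain, L. Tzafriri, *Invertibility of "large" submatrices with applications to the geometry of Banach spaces and harmonic analysis*, Israel J. Math. 57 (1987), 137–224.

[CK] R. Chill, S. Król, *Weighted inequalities for singular integral operators on the half-line*, Studia Math. 243 (2018), 171–206.

[CR] J.-H. Choi, J. Ryu, *A frequency localized maximum principle and its applications to time fractional equations with rough coefficients*, arXiv:2610.24476.

[DK1] H. Dong, D. Kim, *On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights*, Trans. Amer. Math. Soc. 370 (2018), 5081–5130.

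[DK2] H. Dong, D. Kim, *An approach for weighted mixed-norm estimates for parabolic equations with local and non-local time derivatives*, Adv. Math. 377 (2021); arXiv:2003.08000.

[DK3] H. Dong, D. Kim, *Time fractional parabolic equations with partially SMO coefficients*, J. Differential Equations 377 (2023).

[DL] H. Dong, Y. Liu, *Weighted mixed norm estimates for fractional wave equations with VMO coefficients*, J. Differential Equations 337 (2022); arXiv:2102.01136.

[DR] H. Dong, J. Ryu, *Weighted mixed-norm estimates for fractional parabolic equations with space-time nonlocal operators*, arXiv:2608.24285.

[GJ] J. B. Garnett, P. W. Jones, *The distance in BMO to $L^\infty$*, Ann. of Math. 108 (1978), 373–393.

[HKP] B.-S. Han, K.-H. Kim, D. Park, *Weighted $L_q(L_p)$-estimate with Muckenhoupt weights for the diffusion-wave equations with time-fractional derivatives*, J. Differential Equations 269 (2020); arXiv:1911.07437.

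[KKL] I. Kim, K.-H. Kim, S. Lim, *An $L_q(L_p)$-theory for the time fractional evolution equations with variable coefficients*, Adv. Math. 306 (2017), 123–176.

[L] A. K. Lerner, *The one-sided $A_2$ theorem via sparse domination*, arXiv:2612.03762.

[MT] F. J. Martín-Reyes, A. de la Torre, *Sharp weighted bounds for one-sided maximal operators*, Collect. Math. 66 (2015), 161–174.

[P] D. Park, *Weighted maximal $L_q(L_p)$-regularity theory for time-fractional diffusion-wave equations with variable coefficients*, arXiv:2103.13673.

[R] V. S. Rychkov, *Littlewood–Paley theory and function spaces with $A_p^{\rm loc}$ weights*, Math. Nachr. 224 (2001), 145–180.

[Sa] E. Sawyer, *Weighted inequalities for the one-sided Hardy–Littlewood maximal functions*, Trans. Amer. Math. Soc. 297 (1986), 53–61.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[WX] L. Wu, G. Xie, *Sharp $A_p$ bounds for one-sided Calderón–Zygmund operators*, arXiv:2612.10151.
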